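\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\def\qed{\hfill $\square$}

\begin{document}

\begin{center}
{\LARGE \bf Periodic solutions on both sides of a planar limit cycle\\ under continuous perturbations: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Makarenkov and Nistri gave a degree condition under which a small continuous $T$-periodic perturbation of a planar system with a hyperbolic $T$-periodic cycle has two $T$-periodic solutions near the cycle, one inside it and one outside. We prove their theorem, under the same assumptions, by following the polar angle of a closed plane curve and applying Schauder's theorem to an explicit map. No Leray--Schauder degree and no a priori estimates of periodic solutions are needed. We also settle the sense in which the solutions converge to the cycle. Their phases can be taken independent of the small parameter if the bifurcation function has no interval of zeros, and along subsequences in general. An example shows that the unrestricted claim is false.
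\end{abstract}

\vskip0.5cm\noindent {\bf 1. Introduction}

\noindent Malkin \cite{mal} and Loud \cite{loud} studied the $T$-periodic solutions of
\begin{equation}\label{ps}
 \dot x=\psi(x)+\varepsilon\phi(t,x,\varepsilon),\qquad
 \phi(t+T,x,\varepsilon)=\phi(t,x,\varepsilon),
\end{equation}
that arise for small $\varepsilon>0$ from a $T$-periodic limit cycle $x_0$ of $\dot x=\psi(x)$. Put $A(t)=\psi'(x_0(t))$, let $1$ be a simple characteristic multiplier of
\begin{equation}\label{ls}
 \dot y=A(t)y,
\end{equation}
and let $z_0\ne0$ be a $T$-periodic solution of the adjoint system
\begin{equation}\label{as}
 \dot z=-A(t)^*z.
\end{equation}
For smooth $\psi$ and $\phi$, the implicit function theorem attaches a family of such solutions to each simple zero of the bifurcation function
$$
 f_0(\theta)=\int_0^T\langle z_0(\tau),\phi(\tau-\theta,x_0(\tau),0)\rangle\,d\tau .
$$

Makarenkov and Nistri \cite{mn}, continuing their work with Kamenskii \cite{ade}, treated planar systems with only
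\begin{equation}\label{reg}
 \psi\in C^1(\mathbb{R}^2,\mathbb{R}^2),\qquad
 \phi\in C(\mathbb{R}\times\mathbb{R}^2\times[0,1],\mathbb{R}^2).
\end{equation}
Let $y_1$ and $z_1$ be non-periodic eigenfunctions (Floquet solutions) of (\ref{ls}) and (\ref{as}), let
$$
 f_1(\theta,s)=\int_{s-T}^s\langle z_1(\tau),\phi(\tau-\theta,x_0(\tau),0)\rangle\,d\tau ,
$$
and let $F\in C(\mathbb{R}^2,\mathbb{R}^2)$ be any field with
\begin{equation}\label{F}
 F(x_0(\theta))=f_0(\theta)\dot x_0(\theta)+f_1(\theta,\theta)y_1(\theta),\qquad\theta\in[0,T].
\end{equation}
Write $U_0$ for the interior of the cycle and $d_B$ for the Brouwer degree. Their main result (\cite{mn}, Theorem~3) assumes that
\begin{equation}\label{H1}
 f_1(\theta,t)\ne0\quad\mbox{whenever }\theta,t\in[0,T]\mbox{ and }f_0(\theta)=0,
\end{equation}
\begin{equation}\label{H2}
 d_B(F,U_0)\ne1 .
\end{equation}
It asserts that, for every small $\varepsilon>0$, system (\ref{ps}) has a $T$-periodic solution $x_{1,\varepsilon}$ lying in $U_0$ and another one $x_{2,\varepsilon}$ lying outside $U_0$, with
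\begin{equation}\label{conv}
 x_{i,\varepsilon}(t-\theta_i)\to x_0(t)\quad\mbox{as }\varepsilon\to0,\qquad \theta_i\in[0,T],\quad i=1,2.
\end{equation}

The proof in \cite{mn} compares the Leray--Schauder degrees of an integral operator on three sets of functions. It takes these degrees from theorems of Capietto, Mawhin and Zanolin \cite{cmz} and of Kamenskii, Makarenkov and Nistri \cite{non}. A separate study of the rate of convergence then shows that the solutions do not meet the cycle. Makarenkov \cite{mak} simplified the derivation of the degree formula of \cite{non}, obtained the separation from the cycle along with it, and covered degenerate cycles, which we do not consider. His argument still rests on homotopy and reduction theorems for the Leray--Schauder degree and on \cite{cmz}. Two results in $\mathbb{R}^n$ are also close to ours. Kamenskii, Makarenkov and Nistri \cite{nach} showed, by another Leray--Schauder computation, that a change of sign of $f_0$ produces a periodic solution. Makarenkov and Nistri \cite{rate} proved an a priori estimate for any convergent family of periodic solutions and deduced its first order displacement across the cycle.

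Here we seek the solution from the outset in the form $x(t-\theta)=x_0(t)+\varepsilon u(t)$, with $u$ in a fixed ball. Wherever $f_0$ changes sign, Schauder's theorem yields a pair $(\theta,u)$, and the fixed point equation itself shows that the sign of $f_1$ decides on which side of the cycle $x$ lies. This one step (Lemma~2) gives all that we need of the facts found in \cite{nach} and \cite{rate}. Condition (\ref{H2}) serves only to make a plane curve wind around the origin, so that $f_0$ changes sign once where $f_1>0$ and once where $f_1<0$ (Lemma~1).

The devices are classical. The splitting of the linear problem is that of Lyapunov and Schmidt. The use of Schauder's theorem at resonance, with the bifurcation equation as an extra scalar component of the map, goes back to Lazer \cite{laz} and Landesman and Lazer \cite{ll}. A scaling of variables was applied to smooth systems (\ref{ps}) in \cite{scal}. Angle functions appear in (\cite{mn}, Lemma~5), where they are used in the opposite direction, to compute the degree from two zeros of $f_0$.

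One clause of the theorem needs care. If $\theta_1,\theta_2$ in (\ref{conv}) must be the same for all $\varepsilon$, then (\ref{conv}) can fail under (\ref{H1})--(\ref{H2}). The last step in \cite{mn} passes from convergence to the curve $\partial U_0$ to convergence with a fixed phase, and in general this is valid only along subsequences. We prove (\ref{conv}) in full generality with phases depending on $\varepsilon$, and with fixed phases along subsequences. We prove it with fixed phases for the whole family whenever $f_0$ has no interval of zeros.

Section~2 contains the theorem and its proof. Section~3 gives the example showing that this last proviso cannot be dropped.

\vskip0.5cm\noindent {\bf 2. Main results.}

\noindent Our standing hypothesis is that of \cite{mn}:

\vskip0.2cm\noindent ($A_0$) $x_0$ is a limit cycle of $\dot x=\psi(x)$ of least period $T>0$, and the characteristic multipliers of (\ref{ls}) are $1$ and $\rho\ne1$.

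\vskip0.2cm\noindent Liouville's formula gives $\rho>0$. We have $y_1(t+T)=\rho y_1(t)$ and $z_1(t+T)=\rho^{-1}z_1(t)$. The functions $f_0,f_1$ are continuous and $T$-periodic in $\theta$, and
\begin{equation}\label{qp}
 f_1(\theta,s+T)=\rho^{-1}f_1(\theta,s).
\end{equation}
The scalar product of a solution of (\ref{ls}) and a solution of (\ref{as}) is constant. Comparing its values at $t$ and $t+T$ gives $\langle\dot x_0,z_1\rangle=\langle y_1,z_0\rangle=0$. Since $\dot x_0(t),y_1(t)$ is a basis of $\mathbb{R}^2$, the constants $\langle\dot x_0,z_0\rangle$ and $\langle y_1,z_1\rangle$ are not zero.

We write $C_T$ for the space of continuous $T$-periodic functions $\mathbb{R}\to\mathbb{R}^2$ with the sup-norm $\|\cdot\|$. A {\it segment} is a set $[c,d]\subset\mathbb{R}$ with $c\le d$, so it may be a point. A function {\it changes sign at} a segment $Z$ if it vanishes on $Z$ and takes both positive and negative values in every neighborhood of $Z$.

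Besides the homotopy invariance of $d_B$, we use three textbook facts.
\begin{itemize}
\item {\it Poincar\'e's index theorem:} $d_B(\psi,U_0)=1$.
\item {\it Schauder's theorem:} a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.
\item {\it Normal coordinates:} near a regular $C^2$ Jordan curve, the signed distance to the curve (positive inside, negative outside) is of class $C^1$, and its gradient on the curve is the inner unit normal.
\end{itemize}

\noindent {\bf Theorem 1.} {\it Let (\ref{reg}), (\ref{H1}) and (\ref{H2}) hold. Then there are $\varepsilon_0>0$ and segments $Z_1,Z_2$ of zeros of $f_0$ with the following property. For each $\varepsilon\in(0,\varepsilon_0)$, system (\ref{ps}) has $T$-periodic solutions $x_{1,\varepsilon},x_{2,\varepsilon}$ such that
$$
 x_{1,\varepsilon}(t)\in U_0\quad\mbox{and}\quad x_{2,\varepsilon}(t)\notin\overline{U}_0\qquad\mbox{for all }t,
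$$
and, for suitable $\theta_{i,\varepsilon}\in Z_i$,
\begin{equation}\label{conv2}
 x_{i,\varepsilon}(t-\theta_{i,\varepsilon})\to x_0(t)\quad\mbox{as }\varepsilon\to0,\mbox{ uniformly in }t,\quad i=1,2.
\end{equation}
Moreover, (\ref{conv}) holds with constant $\theta_1,\theta_2\in[0,T]$

{\rm (a)} along a subsequence of any sequence $\varepsilon_n\to0$;

{\rm (b)} for the whole family, if $f_0$ does not vanish identically on any open interval.}

\vskip0.2cm\noindent The proof rests on two lemmas. The first one is the only place where (\ref{H1}) and (\ref{H2}) are used.

\vskip0.2cm\noindent {\bf Lemma 1.} {\it If (\ref{reg}), (\ref{H1}) and (\ref{H2}) hold, then $f_0$ changes sign at two segments $Z_+,Z_-$ such that $f_1>0$ on $Z_+\times\mathbb{R}$ and $f_1<0$ on $Z_-\times\mathbb{R}$.}

\vskip0.1cm\noindent {\bf Proof.} The functions $g(\theta)=\rho^{\theta/T}f_1(\theta,\theta)$ and $p(\theta)=\rho^{-\theta/T}y_1(\theta)$ are $T$-periodic, and (\ref{F}) reads $F(x_0)=f_0\dot x_0+gp$. By (\ref{H1}) and (\ref{qp}), if $f_0(\theta)=0$ then $f_1(\theta,\cdot)$ has no zeros in $\mathbb{R}$, so it has everywhere the sign of $g(\theta)\neq0$. In particular the closed curve $(f_0,g)$ avoids the origin, and we can write
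$$
 f_0=r\cos\alpha,\qquad g=r\sin\alpha,\qquad \alpha(\theta+T)=\alpha(\theta)+2\pi k,
$$
where $r>0$ and $\alpha$ are continuous on $\mathbb{R}$ and $k\in\mathbb{Z}$.

If $k=0$, then $\alpha$ is $T$-periodic, and
$$
 x_0(\theta)\mapsto r(\theta)^\lambda\big[\cos(\lambda\alpha(\theta))\,\dot x_0(\theta)+\sin(\lambda\alpha(\theta))\,p(\theta)\big],\qquad\lambda\in[0,1],
$$
is a homotopy of nonvanishing fields on $\partial U_0$ from $\psi$ to $F$. This gives $d_B(F,U_0)=1$, contrary to (\ref{H2}). Hence $k\ne0$.

Let $\beta=\pi/2$ or $\beta=-\pi/2$. The function $\gamma=k(\alpha-\beta)$ tends to $-\infty$ at $-\infty$ and to $+\infty$ at $+\infty$. It therefore changes sign at $[c,d]$, where
$$
 c=\sup\{\theta:\gamma(\theta)<0\},\qquad d=\inf\{\theta>c:\gamma(\theta)>0\}.
$$
Since $\beta$ is a simple zero of the cosine, $f_0=r\cos\alpha$ also changes sign at $[c,d]$. On this segment $g=r\sin\beta$. Thus $\beta=\pi/2$ gives $Z_+$ and $\beta=-\pi/2$ gives $Z_-$. \qed

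\vskip0.3cm\noindent {\bf Lemma 2.} {\it Let (\ref{reg}) hold, let $\langle\dot x_0,z_0\rangle=\langle y_1,z_1\rangle=1$, and let $f_0$ change sign at a segment $Z$. Then there is $R>0$ such that, for every small $\varepsilon>0$, system (\ref{ps}) has a solution $x_\varepsilon$ of the form
$$
 x_\varepsilon(t-\vartheta_\varepsilon)=x_0(t)+\varepsilon u_\varepsilon(t),\qquad u_\varepsilon\in C_T,\quad\|u_\varepsilon\|\le R.
$$
Furthermore, as $\varepsilon\to0$,
\begin{equation}\label{asym}
 {\rm dist}(\vartheta_\varepsilon,Z)\to0,\qquad
 \max_{t\in[0,T]}\big|(1-\rho)\langle z_1(t),u_\varepsilon(t)\rangle-f_1(\vartheta_\varepsilon,t)\big|\to0 .
\end{equation}}

\noindent {\bf Proof.} {\it The linear equation.} For $h\in C_T$ put $\ell h=\int_0^T\langle z_0,h\rangle\,d\tau$ and
$$
 (Kh)(t)=\left(\int_0^t\langle z_0,h\rangle\,d\tau-\frac tT\,\ell h\right)\dot x_0(t)
 +\left(\frac1{1-\rho}\int_{t-T}^t\langle z_1,h\rangle\,d\tau\right)y_1(t).
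$$
The first coefficient is $T$-periodic, and the second is divided by $\rho$ when $t$ increases by $T$. Hence $Kh\in C_T$. Since $z_1(t-T)=\rho z_1(t)$, the derivatives of the two coefficients are $\langle z_0,h\rangle-\ell h/T$ and $\langle z_1,h\rangle$. Now $\dot x_0$ and $y_1$ solve (\ref{ls}), and $h=\langle z_0,h\rangle\dot x_0+\langle z_1,h\rangle y_1$. So $u=Kh$ satisfies
\begin{equation}\label{lin}
 \dot u=Au+h-\frac{\ell h}{T}\,\dot x_0 .
\end{equation}
The linear operator $K:C_T\to C_T$ is bounded. By (\ref{lin}) and the Arzel\`a--Ascoli theorem it is compact.

{\it The equation for $u$.} Let $\varepsilon\in(0,1]$, $\theta\in\mathbb{R}$ and $u\in C_T$. The function $x$ defined by $x(t-\theta)=x_0(t)+\varepsilon u(t)$ solves (\ref{ps}) if and only if $\dot u=Au+H_\varepsilon(\theta,u)$, where
$$
 H_\varepsilon(\theta,u)(t)=\phi(t-\theta,x_0(t)+\varepsilon u(t),\varepsilon)
 +\int_0^1\big[\psi'(x_0(t)+s\varepsilon u(t))-A(t)\big]u(t)\,ds .
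$$
In view of (\ref{lin}), it is enough to solve
\begin{equation}\label{sys}
 u=KH_\varepsilon(\theta,u),\qquad \ell H_\varepsilon(\theta,u)=0 .
\end{equation}
Put $h_\theta(t)=\phi(t-\theta,x_0(t),0)$. The definitions of $\ell$ and $K$ give
\begin{equation}\label{id}
 \ell h_\theta=f_0(\theta),\qquad (1-\rho)\langle z_1(t),(Kh_\theta)(t)\rangle=f_1(\theta,t).
\end{equation}
Let $R=1+\max_\theta\|Kh_\theta\|$ and $B=\{u\in C_T:\|u\|\le R\}$. The functions $\phi$ and $\psi'$ are bounded and uniformly continuous when $x$ ranges over a bounded set. Therefore $H_\varepsilon:\mathbb{R}\times B\to C_T$ is bounded and continuous, and $H_\varepsilon(\theta,u)\to h_\theta$ uniformly on $\mathbb{R}\times B$ as $\varepsilon\to0$. So there is a function $\omega(\varepsilon)\to0$ such that
\begin{equation}\label{om}
 |\ell H_\varepsilon(\theta,u)-f_0(\theta)|+\|KH_\varepsilon(\theta,u)-Kh_\theta\|<\omega(\varepsilon)
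 \quad\mbox{on }\mathbb{R}\times B .
\end{equation}

{\it The fixed point.} Take $\varepsilon$ so small that $\omega(\varepsilon)\le1$ and the closed sets $\{f_0\ge\omega(\varepsilon)\}$ and $\{f_0\le-\omega(\varepsilon)\}$ are nonempty. Let $a$ and $b$, respectively, be points of these sets nearest to $Z$, and let $J$ be the segment with endpoints $a$ and $b$. Because $f_0$ changes sign at $Z$, the distances of $a$ and $b$ from $Z$ tend to $0$ with $\varepsilon$. Hence so does $\max_{\theta\in J}{\rm dist}(\theta,Z)$. By (\ref{om}),
\begin{equation}\label{ends}
 \ell H_\varepsilon(a,u)>0>\ell H_\varepsilon(b,u)\quad\mbox{for all }u\in B.
\end{equation}
Let $P:\mathbb{R}\to J$ send each number to the nearest point of $J$, and consider the map
$$
 (\theta,u)\mapsto\Big(P\big(\theta+(b-a)\,\ell H_\varepsilon(\theta,u)\big),\ KH_\varepsilon(\theta,u)\Big).
$$
It takes $J\times B$ into itself, by (\ref{om}) and the choice of $R$. It is continuous and its image is relatively compact. By Schauder's theorem it has a fixed point $(\vartheta_\varepsilon,u_\varepsilon)$.

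By (\ref{ends}), the first component moves $a$ strictly towards $b$, and $b$ strictly towards $a$. So $\vartheta_\varepsilon$ is an interior point of $J$. An interior point has no preimage under $P$ other than itself, whence $\ell H_\varepsilon(\vartheta_\varepsilon,u_\varepsilon)=0$. Thus (\ref{sys}) is solved. Finally, $\vartheta_\varepsilon\in J$ and $\|u_\varepsilon-Kh_{\vartheta_\varepsilon}\|<\omega(\varepsilon)$, which together with (\ref{id}) gives (\ref{asym}). \qed

\vskip0.3cm\noindent {\bf Proof of Theorem 1.} Take $Z_\pm$ from Lemma~1, and then rescale $z_0,z_1$ so that $\langle\dot x_0,z_0\rangle=\langle y_1,z_1\rangle=1$. This multiplies $f_0$ and $f_1$ by nonzero constants, so the conclusion of Lemma~1 remains true, possibly with $Z_+$ and $Z_-$ interchanged. Let $x^\pm_\varepsilon$, $\vartheta^\pm_\varepsilon$, $u^\pm_\varepsilon$ be given by Lemma~2 for $Z=Z_\pm$.

Since $\psi\in C^1$, the cycle is a regular $C^2$ Jordan curve. Let $D$ be the signed distance to it. The vectors $\nabla D(x_0(t))$ and $z_1(t)$ are nonzero and orthogonal to $\dot x_0(t)$. Hence $\nabla D(x_0(t))=\mu(t)(1-\rho)z_1(t)$, where $\mu$ is continuous and never zero. By the bound $\|u^\pm_\varepsilon\|\le R$ and (\ref{asym}),
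\begin{equation}\label{side}
 D\big(x^\pm_\varepsilon(t-\vartheta^\pm_\varepsilon)\big)
 =\varepsilon\langle\nabla D(x_0(t)),u^\pm_\varepsilon(t)\rangle+o(\varepsilon)
 =\varepsilon\mu(t)f_1(\vartheta^\pm_\varepsilon,t)+o(\varepsilon),
\end{equation}
uniformly in $t\in[0,T]$. On a neighborhood of the compact set $Z_\pm\times[0,T]$, the function $\pm f_1$ is bounded below by a positive constant. Therefore, for small $\varepsilon$, the periodic function $D(x^+_\varepsilon(\cdot))$ has everywhere the sign of $\mu$, and $D(x^-_\varepsilon(\cdot))$ has everywhere the opposite sign. So one solution lies in $U_0$ and the other lies outside $\overline U_0$. We relabel the signs $\pm$ by $i=1,2$ accordingly.

Let $\theta_{i,\varepsilon}$ be the point of $Z_i$ nearest to $\vartheta_{i,\varepsilon}$. Then
$$
 \|x_{i,\varepsilon}(\cdot-\theta_{i,\varepsilon})-x_0\|\le\|\dot x_0\|\,{\rm dist}(\vartheta_{i,\varepsilon},Z_i)+\varepsilon R\to0,
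$$
which is (\ref{conv2}). Assertion (a) follows from the compactness of $Z_1\times Z_2$. In case (b) each $Z_i$ is a single point. By periodicity, all phases may be reduced modulo $T$ to $[0,T]$. \qed

\vskip0.3cm\noindent {\bf Remark 1.} {\it Formula (\ref{side}) also gives the rate of approach. There is $M>0$ such that $M\varepsilon\le{\rm dist}(x_{i,\varepsilon}(t),\partial U_0)\le R\varepsilon$ for all $t$ and all small $\varepsilon>0$.}

\vskip0.5cm\noindent {\bf 3. An example.}

\noindent We show that the condition on $f_0$ in Theorem~1(b) cannot be removed, however the solutions are chosen. Identify $\mathbb{R}^2$ with $\mathbb{C}$ and let $T=2\pi$. Put
$$
 m(c)=\max\{c-\tfrac12,0\}+\min\{c+\tfrac12,0\},\qquad
 q(c,\varepsilon)=m(c)+\varepsilon\big(c-\tfrac12\sin\tfrac1\varepsilon\big),\qquad q(c,0)=m(c).
$$
The function $q$ is continuous. For $\varepsilon>0$ it is strictly increasing in $c$, and its only zero is $c=\frac12\sin\frac1\varepsilon$. Define
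\begin{equation}\label{ex}
 \psi(x)=(1+{\rm i}-|x|^2)x,\qquad
 \phi(t,x,\varepsilon)=\big(\sin\chi+{\rm i}\,q(\cos\chi,\varepsilon)\big)x,\qquad\chi=\arg x-t,
\end{equation}
with $\phi(t,0,\varepsilon)=0$, and let $x_0(t)=e^{{\rm i}t}$.

\vskip0.2cm\noindent {\bf Proposition 1.} {\it The data (\ref{ex}) satisfy ($A_0$), (\ref{reg}), (\ref{H1}) and (\ref{H2}). Nevertheless, no family $x_\varepsilon$, $0<\varepsilon<\varepsilon_0$, of $2\pi$-periodic solutions of (\ref{ps}) satisfies $x_\varepsilon(t-\theta)\to x_0(t)$ for all $t$ as $\varepsilon\to0$ with a constant $\theta$.}

\vskip0.1cm\noindent {\bf Proof.} Condition (\ref{reg}) is clear. In the variables $x=re^{{\rm i}(t+\chi)}$, system (\ref{ps}) becomes
\begin{equation}\label{polar}
 \dot r=r(1-r^2+\varepsilon\sin\chi),\qquad\dot\chi=\varepsilon q(\cos\chi,\varepsilon).
\end{equation}
Thus ($A_0$) holds with $\rho=e^{-4\pi}$, and we may take $y_1=e^{({\rm i}-2)t}$, $z_0={\rm i}e^{{\rm i}t}$, $z_1=e^{({\rm i}+2)t}$. With $\kappa=(1-e^{-4\pi})/2$ we find
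$$
 f_0(\theta)=2\pi m(\cos\theta),\qquad f_1(\theta,s)=\kappa e^{2s}\sin\theta .
$$
At the zeros of $f_0$ we have $|\cos\theta|\le\frac12$, so (\ref{H1}) holds. Also
$$
 {\rm Im}\,F(e^{{\rm i}\theta})=\kappa\sin^2\theta+2\pi m(\cos\theta)\cos\theta>0\quad\mbox{for all }\theta,
$$
so $d_B(F,U_0)=0$ and (\ref{H2}) holds.

Let $x_\varepsilon\not\equiv0$ be a $2\pi$-periodic solution. It never vanishes, because $|\dot x_\varepsilon|\le C|x_\varepsilon|$ for some $C$. The second equation in (\ref{polar}) is scalar and autonomous, and its right-hand side is Lipschitz, periodic in $\chi$ and has zeros. Hence $\chi$ is monotone and bounded. The difference $\chi(t+2\pi)-\chi(t)$ is a constant multiple of $2\pi$, and by boundedness it is $0$. So $\chi$ is constant, and
$$
 \frac{{\rm Re}\,x_\varepsilon(0)}{|x_\varepsilon(0)|}=\cos\chi=\frac12\sin\frac1\varepsilon .
$$
If $x_\varepsilon(t-\theta)\to e^{{\rm i}t}$ for all $t$, then taking $t=\theta$ gives $\frac12\sin\frac1\varepsilon\to\cos\theta$ as $\varepsilon\to0$. This is impossible. \qed

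\end{document}
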